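\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\II}{I\!I}
\newcommand{\eps}{\varepsilon}
\renewcommand{\O}{\operatorname{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Quasi-Reflective Lattices]{Hole Diagrams and the Maximal Rank of Quasi-Reflective Lorentzian Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe cusps of Lorentzian lattices by hole diagrams and bound the average size of these diagrams by coefficients of an Eisenstein series. We deduce that, up to scaling, $\II_{25,1}$ is the only Lorentzian lattice of rank at least $26$ whose automorphism group modulo reflections does not contain a non-abelian free group. Hence, a quasi-reflective lattice has rank at most $26$, and Conway's example is the only one of this rank.
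\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1983, Conway determined the reflection group of $\II_{25,1}$, the even, unimodular lattice of signature $(25,1)$ \cite{Con83}. He found that the simple roots are indexed by the vectors of the Leech lattice $\Lambda$ and that the symmetry group of the Weyl chamber is $\Lambda\rtimes\O(\Lambda)$. This group is infinite, but it fixes a cusp of the chamber. The other cusps are the deep holes of $\Lambda$. The lattice points closest to such a hole form an affine Dynkin diagram of rank $24$, its hole diagram \cite{CPS82,Bor85}. We show that no other lattice of rank $26$ or more behaves in this way.

Let $S$ be a Lorentzian lattice, i.e.\ an integral lattice of signature $(n+1,1)$. Its group of orthochronous automorphisms decomposes as
\begin{equation*}
\O^+(S)=W(S)\rtimes\Aut(P)
\end{equation*}
where $W(S)$ is generated by all reflections preserving $S$ and $P$ is a Weyl chamber. The lattice is called \emph{reflective} if $\Aut(P)$ is finite, and \emph{quasi-reflective} (or of parabolic type) if $\Aut(P)$ is infinite and fixes an isotropic vector \cite{SW92,Nik96}. Both classes occur as root lattices of Lorentzian Kac-Moody algebras.

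Vinberg proved that a reflective lattice has rank at most $30$ \cite{Vin84}. Esselmann showed that the maximal rank is $22$ \cite{Ess96}, the rank of an example found by Borcherds \cite{Bor87}. To our knowledge, the corresponding problem for quasi-reflective lattices has remained open. The bounds on the rank that we are aware of exceed $40$ (see \cite{Nik96} and the survey \cite{Bel16}), while Conway's lattice is the largest known example. The closest result is due to Brandhorst and Mezzedimi \cite{BM22}. They allow only reflections in vectors of norm~$2$ and obtain a complete classification in that setting, in which $\II_{25,1}$ has the largest rank.

We solve the problem for the full reflection group. We call two lattices \emph{similar} if they are isomorphic after rescaling the bilinear form.

\begin{thm*}[Converse to Conway's Theorem]
Let $S$ be a Lorentzian lattice of rank at least $26$ that is not similar to $\II_{25,1}$. Then $\Aut(P)$ contains a non-abelian free group, and none of its subgroups of finite index fixes a non-zero vector of non-positive norm.
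\end{thm*}

This is Theorem~\ref{thm:main}. It implies:

\begin{thm*}[Maximal Rank]
A quasi-reflective Lorentzian lattice has rank at most $26$. Up to similarity, $\II_{25,1}$ is the only one of rank $26$.
\end{thm*}

The analogous statement holds for all non-cocompact arithmetic groups of hyperbolic isometries (see Corollary~\ref{cor:arith}).

Nikulin also considers lattices of hyperbolic type, for which a subgroup of finite index in $\Aut(P)$ fixes a vector of positive norm \cite{Nik00}. We show that they have rank at most $35$ (see Theorem~\ref{thm:hyp}). We do not claim that this last bound is optimal.

\medskip

Our method has a parallel in the classification of the holomorphic vertex operator algebras of central charge $24$ by M\"oller and Scheithauer \cite{MS24}. They extend hole diagrams to lattices that are not unimodular and to spheres of radius less than $\sqrt2$. Their holes are singled out by a formula derived from a vector-valued Eisenstein series \cite{MS23}, and they are then identified through the lattice points on the sphere. We also use hole diagrams and an Eisenstein series, but in order to produce diagrams that are too small to be affine of full rank.

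If the mirrors through a cusp of $P$ have rank less than $n$, then $\Aut(P)$ contains a unipotent element fixing this cusp. This observation underlies the work of Vinberg and Esselmann. Hence, it suffices to find two such cusps that are not separated by a mirror. The first cusp corresponds to a positive-definite lattice $K$. For the second we take a point $h\in K/2$, which defines a neighbour of $K$ in the sense of Kneser \cite{Kne57}. The cusps are separated exactly if some point of $K$ has distance less than $\sqrt2$ from $h$, and the points at distance $\sqrt2$ give mirrors through the second cusp. We average over all pairs $(K,h)$ using Siegel's formula, as in the theorem of Conway and Thompson \cite{MH73} and in \cite{Kin03}. This yields the required cusps for all lattices apart from $\II_{25,1}$ and six further cases. These we treat directly, using hole diagrams in $\Lambda$ and some classical lattices. No computer search is involved.

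\subsection*{Outline}
In Section~\ref{sec:cusps} we translate the problem into a statement about pairs of cusps and reduce it to lattices with small discriminant groups.

In Section~\ref{sec:holes} we describe such pairs by hole diagrams.

In Section~\ref{sec:count} we estimate the average size of the diagrams.

In Section~\ref{sec:class} we treat the exceptional cases and prove the main results.


\section{Lorentzian Lattices and Their Cusps}\label{sec:cusps}

In this section we give a criterion for $\Aut(P)$ to be large and show that it suffices to verify it for a restricted class of even lattices.

Lattices are integral and non-degenerate. We call $(x,x)$ the norm of $x$ and write $Q(x)=(x,x)/2$. The dual of a lattice $L$ is $L^*$. If $L$ is even, then $Q$ induces a quadratic form $L^*/L\to\Q/\Z$, the discriminant form of $L$. We write $\langle m\rangle$ for the lattice generated by one vector of norm $m$, and $U$ for the even, unimodular lattice of signature $(1,1)$.

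\subsection{Deficient Cusps}

Let $S$ have signature $(n+1,1)$, and fix one of the two cones of vectors of negative norm. A \emph{mirror} of $S$ is a hyperplane $\alpha^\perp$ with $Q(\alpha)>0$ such that the reflection in it preserves $S$. The mirrors cut the cone into chambers, which $W(S)$ permutes simply transitively. We fix a chamber $P$.

A \emph{cusp} is a rational isotropic ray in the closure of the cone. We represent it by a vector $v\in S$. A sufficiently small horoball at $v$ meets only the mirrors through $v$. Hence, every cusp is equivalent under $W(S)$ to a cusp in the closure $\overline P$.

\begin{defi}
A cusp $v$ is \emph{deficient} if the normal vectors of the mirrors through $v$ do not span $(v^\perp/v)\otimes\Q$. A \emph{deficient pair} consists of two distinct deficient cusps $v,v'$ such that no mirror $\alpha^\perp$ satisfies $(\alpha,v)(\alpha,v')<0$.
\end{defi}

Let $v\in\overline P$ be deficient. Then there is a $t\in2S$, not in $\Q v$, that is orthogonal to $v$ and to the normal vectors of all mirrors through $v$. The Eichler transformation
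\begin{equation*}
E_{v,t}(x)=x+(x,v)t-(x,t)v-Q(t)(x,v)v
\end{equation*}
is a unipotent element of $\O^+(S)$ with $E_{v,t}^j=E_{v,jt}$.

\begin{lem}\label{lem:eichler}
The transformation $E_{v,t}$ lies in $\Aut(P)$. The vectors fixed by a non-trivial power of it are those orthogonal to $v$ and $t$.
\end{lem}
\begin{proof}
The chambers $P$ and $E_{v,t}P$ both have $v$ in their closure, so they are not separated by a mirror that misses $v$. The normal vectors of the remaining mirrors are fixed by $E_{v,t}$. Hence, the two chambers are equal. The second claim follows from the formula.
\end{proof}

\begin{prop}\label{prop:pair}
Suppose that $S$ has a deficient pair. Then $\Aut(P)$ contains a non-abelian free group, and none of its subgroups of finite index fixes a non-zero vector of non-positive norm.
\end{prop}
\begin{proof}
Let $v,v'$ be the pair. The vector $v+v'$ has negative norm, and we may assume that it lies in $\overline P$. Let $\alpha^\perp$ be a mirror such that $(\alpha,\cdot)$ is positive on $P$. The numbers $(\alpha,v)$ and $(\alpha,v')$ have non-negative sum and non-negative product, so both are non-negative. Therefore, $v,v'\in\overline P$.

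By Lemma~\ref{lem:eichler}, $\Aut(P)$ contains two parabolic isometries with the distinct fixed points $v$ and $v'$. Sufficiently high powers of them generate a free group by the ping-pong lemma. A vector fixed by a subgroup of finite index is orthogonal to $v$ and $v'$, so it is zero or has positive norm.
\end{proof}

\subsection{Reduced Lattices}

From now on we assume $n\geq24$ and put $k=n/2$. For a finite abelian group $D$ we denote its $p$-part by $D_p$.

\begin{defi}
An even lattice of signature $(n+1,1)$ with discriminant form $D$ is \emph{reduced} if $|D_2|\leq2^{k+3}$ and $|D_p|\leq p^{k+1}$ for all odd primes $p$.
\end{defi}

The following reduction goes back to Watson \cite{Wat62} and is also used in \cite{SW92,Ess96}.

\begin{lem}\label{lem:reduce}
For every $S$ there is a lattice $S'$ in $S\otimes\Q$, reduced with respect to a positive multiple of the bilinear form, such that $\O(S)\subseteq\O(S')$. Every mirror of $S$ is a mirror of $S'$, and every deficient pair of $S'$ is one of $S$.
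\end{lem}
\begin{proof}
Consider the $\O(S)$-invariant lattices in $S\otimes\Q$, each equipped with a positive multiple of the form for which it is integral. Choose one, say $L$, with $|L^*/L|$ minimal.

If $p^2$ divided the exponent of $L^*/L$, then $L+(pL^*\cap p^{-1}L)$ would be integral of smaller determinant, as one sees from a Jordan decomposition at $p$. So $L^*/L$ has square-free exponent. Let $a$ be its $p$-rank. Passing to $L^*\cap p^{-1}L$ and multiplying the form by $p$ replaces $a$ by $n+2-a$ and leaves the other $p$-ranks unchanged. Hence, $a\leq k+1$.

Let $S'$ be the even sublattice of $L$. It is $\O(S)$-invariant of index at most $2$ in $L$, and therefore reduced. The claims on mirrors and pairs follow from $\O(S)\subseteq\O(S')$.
\end{proof}

We shall use two theorems of Nikulin (Corollaries~1.10.2 and 1.13.3 in \cite{Nik80}). Let $B$ be a discriminant form whose group is generated by $\ell$ elements, and let $r_+,r_-\geq0$ with $r_+-r_-$ congruent to the signature of $B$ modulo $8$. An even lattice of signature $(r_+,r_-)$ with discriminant form $B$ exists if $r_++r_->\ell$. It is unique if it is indefinite and $r_++r_-\geq\ell+2$. In particular, a reduced lattice is determined by $n$ and $D$.

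A \emph{root} of an even lattice $L$ is a vector $\alpha\in L^*$ with
\begin{equation*}
Q(\alpha)=1/d,\quad\text{where $d$ is the order of $\alpha$ in $L^*/L$}.
\end{equation*}
The reflection $x\mapsto x-d(x,\alpha)\alpha$ preserves $L$. Conversely, if the reflection in a primitive vector $r\in L$ of positive norm preserves $L$, then $r/Q(r)$ is a root. So the mirrors correspond to the pairs $\pm\alpha$ of roots. The roots with $d=1$ are the vectors of norm $2$ in $L$.


\section{Hole Diagrams}\label{sec:holes}

In this section we describe two ways to obtain deficient pairs. Throughout, $S$ is a reduced lattice with discriminant form $D$.

\subsection{Holes of Order Two}\label{sec:two}

Let $A=\{0,\eps,\eps',\eps+\eps'\}$ be the discriminant form with $Q(\eps)=Q(\eps')=0$ and $Q(\eps+\eps')=1/2$. It has signature $0$. The group $B\coloneqq D\oplus A$ is generated by at most $k+5<n$ elements. Hence, there is a positive-definite, even lattice $M$ of rank $n$ with an isometry $\iota\colon M^*/M\to B$. We call $\iota(\lambda)$ the class of $\lambda\in M^*$.

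Let $v,v'$ be isotropic vectors orthogonal to $M$ with $(v,v')=-2$. The vectors
\begin{equation}\label{eq:vec}
\alpha=\lambda+\frac{av+bv'}{2},\qquad\lambda\in M^*,\quad a,b\in\Z,\quad\iota(\lambda)=\gamma+a\eps+b\eps',\quad\gamma\in D,
\end{equation}
satisfy
\begin{equation*}
Q(\alpha)=Q(\lambda)-\frac{ab}{2},\qquad(\alpha,v)=-b,\qquad(\alpha,v')=-a.
\end{equation*}
Those with $\gamma=0$ form an even lattice of signature $(n+1,1)$. Its dual consists of all the vectors~\eqref{eq:vec}, and $\alpha\mapsto\gamma$ identifies its discriminant form with $D$. By uniqueness, we may identify this lattice with $S$, and $v,v'$ with two of its cusps.

Let $N_0$, $N_1$ and $N_2$ be the numbers of pairs $\pm\lambda$ in $M^*$ such that, for some $\gamma\in D$,
\begin{equation*}
Q(\lambda)=1/\ord(\gamma)\quad\text{and}\quad\iota(\lambda)=\gamma,\quad\gamma+\eps,\quad\gamma+\eps',
\end{equation*}
respectively. Let $N_3$ be the number of pairs $\pm\lambda$ of class $\eps+\eps'$ with $Q(\lambda)=1/2$.

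\begin{prop}\label{prop:hole}
The normal vectors of the mirrors through $v$ span a space of dimension at most $N_0+N_1$ modulo $v$. The same holds for $v'$ and $N_0+N_2$. If
\begin{equation*}
N_0+N_1+N_2+nN_3<n,
\end{equation*}
then $v,v'$ is a deficient pair.
\end{prop}
\begin{proof}
A root~\eqref{eq:vec} is orthogonal to $v$ if and only if $b=0$. It is then congruent modulo $v$ to a vector $\lambda$ counted by $N_0$ or $N_1$. This proves the first claim, and the second follows by symmetry. So the inequality implies that both cusps are deficient. It also implies $N_3=0$.

Suppose that a root~\eqref{eq:vec} separates the cusps, i.e.\ that $ab<0$. With $d=\ord(\gamma)$ we have
\begin{equation*}
0\leq Q(\lambda)=\frac1d-\frac{|ab|}{2}.
\end{equation*}
Hence, $|ab|\leq2$, and one of $a,b$ is odd. Then $\iota(\lambda)\neq0$, so that $Q(\lambda)>0$. This forces $d=1$ and $|ab|=1$. Thus, $\lambda$ is counted by $N_3$, a contradiction.
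\end{proof}

These numbers have the following meaning. The vectors of class $0$ or $\eps$ form an even lattice $K\cong v^\perp/v$ with discriminant form $D$, which has exactly $N_0+N_1$ pairs of roots. Let $h$ be a vector of class $\eps'$. Then $2h\in K$, and $K-h$ consists of the vectors of class $\eps'$ or $\eps+\eps'$. So $N_3=0$ says that no point of $K$ lies inside the sphere of radius $\sqrt2$ around $h$. The points on this sphere are the nodes of the hole diagram of $h$. They give the roots with $\gamma=0$ that are counted by $N_2$.

For example, let $K=\Lambda$ and let $2h$ have norm $8$. Then $h$ is a deep hole with diagram $\tilde A_1^{24}$, and $(N_0,N_1,N_2,N_3)=(0,0,24,0)$. So the Leech lattice just fails the inequality in the proposition.

\subsection{Holes in the Leech Lattice}\label{sec:leech}

For the smallest discriminant forms we use a different criterion.

\begin{prop}\label{prop:twoclasses}
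Suppose that there are two non-isomorphic, positive-definite, even lattices of rank $n$ with discriminant form $D$ whose roots span spaces of dimension less than $n$. Then $S$ has a deficient pair.
\end{prop}
\begin{proof}
Let $K$ be one of the two lattices. By uniqueness, $S\cong K\oplus U$. A primitive isotropic vector $v\in U$ satisfies $v^\perp/v\cong K$. The roots of $S$ orthogonal to $v$ are congruent to roots of $K$ modulo $v$, so $v$ is deficient. We move the two cusps obtained in this way into $\overline P$. They are distinct because the lattices $v^\perp/v$ are not isomorphic.
\end{proof}

Lattices with few roots can be read off from hole diagrams in $\Lambda$ of radius less than $\sqrt2$, as in \cite{Bor84}. Write the vectors of $\II_{25,1}=\Lambda\oplus U$ as $(y,t,b)$ with $Q(y,t,b)=Q(y)-tb$. Conway's theorem \cite{Con83} states that the vectors
\begin{equation*}
r_\lambda=(\lambda,1,Q(\lambda)-1),\qquad\lambda\in\Lambda,
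\end{equation*}
are the simple roots of a chamber, which is given by $(x,r_\lambda)<0$ for all $\lambda$. The cusp $w=(0,0,1)$ lies in its closure and on no mirror. For $u=(y,t,b)$ with $t>0$ we have
\begin{equation*}
(r_\lambda,r_\mu)=2-Q(\lambda-\mu),\qquad(u,r_\lambda)=-t\Big(Q\Big(\lambda-\frac yt\Big)-1-\frac{Q(u)}{t^2}\Big).
\end{equation*}
Let $Q(u)<0$ and put $R=2+2Q(u)/t^2$. Then $u$ lies in the closure of the chamber if and only if no point of $\Lambda$ has squared distance less than $R$ from $y/t$. In that case the points at squared distance $R$ form the Dynkin diagram of the vectors of norm $2$ in the lattice $u^\perp$.

\begin{lem}\label{lem:leech}
Let $y_4,y_6\in\Lambda$ have norms $4$ and $6$. The vectors $u$ in Table~\ref{table:leech} are primitive, and the vectors of norm $2$ in $u^\perp$ have the Dynkin diagrams given there.
\end{lem}

\begin{table}[ht]
\caption{Four hole diagrams in the Leech lattice.}\label{table:leech}
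\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lrlrll}
$u$ & $(u,u)$ & Centre & $R$ & Nodes & Diagram\\\hline\hline
$(0,1,1)$ & $-2$ & $0$ & $0$ & $0$ & $A_1$\\
$(y_6,2,2)$ & $-2$ & $y_6/2$ & $3/2$ & $0,y_6$ & $A_2$\\\hline
$(0,1,2)$ & $-4$ & $0$ & $-2$ & none & $\emptyset$\\
$(y_4,2,2)$ & $-4$ & $y_4/2$ & $1$ & $0,y_4$ & $A_1^2$
\end{tabular}
\end{table}

\begin{proof}
The cases with centre $0$ are clear. Let $y$ be $y_4$ or $y_6$, which are primitive in $\Lambda$, and let $y'\neq\pm y$ be congruent to $y$ modulo $2\Lambda$. The vectors $(y\pm y')/2$ both have norm at least $4$, so that $(y,y)+(y',y')\geq16$. Hence, $y'$ is longer than $y$. This means that $0$ and $y$ are the only closest points to $y/2$. Their squared distance from $y/2$ is $R$.
\end{proof}


\section{The Average Size of a Hole Diagram}\label{sec:count}

In this section we bound the mean values of $N_0,\ldots,N_3$. We keep the notation of Section~\ref{sec:two}.

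The possible lattices $M$ form a genus. We choose the isomorphism class of $M$ with probability proportional to $1/|\O(M)|$ and then choose $\iota$ uniformly. We write $\E$ for the expectation and set
\begin{equation*}
c_n\coloneqq\frac{(2\pi)^k}{2\Gamma(k)}.
\end{equation*}
The average of the theta series of the cosets of $M$ is a vector-valued Eisenstein series of weight $k$ (cf.\ \cite{BK01}). In terms of coefficients:

\begin{thm}[Siegel's Formula, \cite{Sie35,Wei65}]\label{thm:siegel}
Let $\beta\in B$ and $m>0$ with $m\equiv Q(\beta)\bmod1$. The expected number of vectors $\lambda\in M^*$ of class $\beta$ with $Q(\lambda)=m$ is
\begin{equation*}
\frac{2c_nm^{k-1}}{\sqrt{|B|}}\,\mathfrak S,\qquad\mathfrak S=\sum_{c=1}^\infty\frac1{c^n}\sum_{a\in(\Z/c\Z)^\times}\;\sum_{x\in M/cM}\mathrm e^{2\pi\mathrm ia(Q(x+\lambda_0)-m)/c}.
\end{equation*}
Here, the singular series $\mathfrak S$ is computed for any lattice $M$ in the genus and any $\lambda_0\in M^*$ of class $\beta$.
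\end{thm}

Put $t_p=\sqrt{|D_p|}$ and
\begin{equation*}
s_2=\frac{2}{2^k-2}\leq\frac1{2047},\qquad s_p=\frac{p-1}{p^k-p}\leq p^{1-k}\quad\text{for odd $p$}.
\end{equation*}

\begin{lem}\label{lem:singular}
We have $|\mathfrak S|\leq\prod_p(1+s_pt_p)$.
\end{lem}
\begin{proof}
Let $G$ denote the sum over $x$. We expand $|G|^2$ as a sum over pairs $x,x+y$ and sum over $x$ first. Only the classes $y\in M/cM$ with $y\in cM^*$ contribute. They form a group isomorphic to the $c$-torsion subgroup $B[c]$. Hence, $|G|^2\leq c^n|B[c]|$. With Euler's function $\varphi$ we obtain
\begin{equation*}
|\mathfrak S|\leq\sum_{c=1}^\infty\frac{\varphi(c)\sqrt{|B[c]|}}{c^k}\leq\prod_p\Big(1+\frac{p-1}{p^k-p}\sqrt{|B_p|}\Big).
\end{equation*}
Finally, $|B_2|=4|D_2|$, and $|B_p|=|D_p|$ for odd $p$.
\end{proof}

The roots of all lengths are accounted for by the product
\begin{equation*}
F\coloneqq\prod_pf_p,\qquad f_p\coloneqq\frac1{t_p}\big(1+(t_p^2-1)p^{1-k}\big)(1+s_pt_p).
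\end{equation*}
We abbreviate $\delta\coloneqq\min(\sqrt{|D|},3)$.

\begin{lem}\label{lem:F}
We have $F\leq1.006/\delta$.
\end{lem}
\begin{proof}
Call a prime $p$ small if $|D_p|\leq8$, and large otherwise. Recall that $k\geq12$. If $2$ is small, then
\begin{equation*}
t_2f_2\leq\Big(1+\frac7{2048}\Big)\Big(1+\frac{\sqrt8}{2047}\Big)<1.00481.
\end{equation*}
For a small odd prime, $t_pf_p\leq\exp(10p^{-11})$. Since $\sum_{p\geq3}p^{-11}<6\cdot10^{-6}$, the product of the $t_pf_p$ over the small primes is less than $1.005$. This proves the claim if all primes are small.

For a large prime, $f_p$ is at most the value at $t=t_p$ of the convex function
\begin{equation*}
t^{-1}+s_p+p^{1-k}t+s_pp^{1-k}t^2.
\end{equation*}
If $p$ is odd, then $3\leq t_p\leq p^{(k+1)/2}$ because $S$ is reduced. The values at the two endpoints are less than $0.3334$ and $0.01$. If $p=2$, then $4\leq t_2\leq2^{(k+3)/2}$, and the values at the endpoints are less than $0.26$ and $0.11$. So $f_p<0.3334$ for every large prime. If there is such a prime, then $F<0.3334\cdot1.005<1.006/3$.
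\end{proof}

\begin{prop}\label{prop:mean}
The mean values satisfy
\begin{align}
\E(N_0+N_1)&\leq1.006\,c_n/\delta,\label{eq:one}\\
\E(N_0+N_1+N_2+nN_3)&\leq1.516\,c_n/\delta.\label{eq:two}
\end{align}
\end{prop}
\begin{proof}
Decomposing $D$ into its $p$-parts gives
\begin{equation*}
\sum_{\gamma\in D}\ord(\gamma)^{1-k}\leq\prod_p\big(1+(t_p^2-1)p^{1-k}\big).
\end{equation*}
We apply Theorem~\ref{thm:siegel} with $m=1/\ord(\gamma)$ to those $\gamma$ for which $m\equiv Q(\gamma)\bmod1$. Since we count pairs $\pm\lambda$ and $|B|=4|D|$, Lemma~\ref{lem:singular} yields
\begin{equation*}
\E(N_i)\leq c_nF/2\qquad\text{for }i=0,1,2.
\end{equation*}
In the same way, the single class $\eps+\eps'$ with $m=1/2$ gives $\E(N_3)\leq2^{1-k}c_nF/2$. For $n\geq24$ we have $(3+n2^{1-k})/2<1.506$. Both claims now follow from Lemma~\ref{lem:F}.
\end{proof}

We record the values
\begin{equation*}
c_{24}<47.43,\qquad c_{25}<34.68,\qquad c_{26}<24.83,\qquad c_{27}<17.43.
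\end{equation*}
The recursion $c_{n+2}=4\pi c_n/n$ shows that $c_n<17.43$ for all $n\geq27$ and that $c_n<0.89$ for all $n\geq34$.


\section{Quasi-Reflective Lattices of Large Rank}\label{sec:class}

In this section we show that every reduced lattice other than $\II_{25,1}$ has a deficient pair, and we derive the main results.

\subsection{Generic Case}

Let $S$ be reduced with discriminant form $D$.

\begin{lem}\label{lem:generic}
The lattice $S$ has a deficient pair in each of the following cases:
\begin{enumerate}
\item $n=24$ and $|D|\geq9$,
\item $n=25$ and $|D|\geq5$,
\item $n=26$ and $|D|\geq3$,
\item $n\geq27$.
\end{enumerate}
\end{lem}
\begin{proof}
In the four cases the right-hand side of~\eqref{eq:two} is less than $23.97$, $23.6$, $21.8$ and $26.5$, respectively. So it is less than $n$. Hence, some pair $(M,\iota)$ satisfies the inequality in Proposition~\ref{prop:hole}.
\end{proof}

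\subsection{Exceptional Cases}

By Milgram's formula (see \cite{MH73}), $D$ has signature $n$ modulo $8$. The discriminant forms of order at most $8$ are easily listed from their Jordan decompositions (see \cite{Nik80}):
\begin{itemize}
\item The forms of order $2$ or $6$ and those on $\Z_4$, $\Z_8$ and $\Z_2^3$ have odd signature. More precisely, $\pm x^2/4$ on $\Z_2$ has signature $\pm1$, and $jx^2/8$ on $\Z_4$ has signature $j$.
\item The forms of order $3$ or $7$ have signature $\pm2$.
\item The two forms of order $5$ have signatures $0$ and $4$.
\item The five forms on $\Z_2^2$ have signatures $0,0,2,-2,4$. Those of signature $0$ are $A$ and $x^2/4-y^2/4$.
\item On $\Z_2\times\Z_4$ the signature is even. It is $0$ only for $x^2/4-y^2/8$ and $-x^2/4+y^2/8$, and these two forms are isomorphic.
\end{itemize}
In particular, $n=26$ implies $|D|\geq3$. Apart from $\II_{25,1}$, Lemma~\ref{lem:generic} therefore leaves six lattices. For $n=25$ these have the discriminant forms of $\langle2\rangle$ and $\langle4\rangle$. For $n=24$ there are two forms of order $4$, one of order $5$ and one of order $8$.

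\begin{lem}\label{lem:25}
The two remaining lattices with $n=25$ have deficient pairs.
\end{lem}
\begin{proof}
For the vectors $u$ in Table~\ref{table:leech} the lattice $K=u^\perp$ is positive-definite and even of rank $25$. It has the discriminant form of $\langle2\rangle$ in the first two rows and that of $\langle4\rangle$ in the last two. The four lattices are pairwise non-isomorphic, and their vectors of norm $2$ span at most two dimensions.

A root with $d>1$ requires a class of order $d$ with $Q\equiv1/d\bmod1$. The only such class is the class of order $2$ for $\langle4\rangle$. Let $\alpha$ and $\alpha'\neq\pm\alpha$ be roots in this class. Then $\alpha\pm\alpha'$ are non-zero vectors of $K$ whose norms add up to $4$, so both have norm $2$. Hence, these roots enlarge the span by at most one dimension. Now Proposition~\ref{prop:twoclasses} applies.
\end{proof}

\begin{lem}\label{lem:24}
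The four remaining lattices with $n=24$ have deficient pairs.
\end{lem}
\begin{proof}
We verify the hypothesis of Proposition~\ref{prop:twoclasses}.

First, let $D=A$. This is the discriminant form of the even sublattice of any odd, unimodular lattice $L$ of rank $24$. The roots of the sublattice are the vectors of norm $1$ or $2$ in $L$. We take for $L$ the odd Leech lattice $O_{24}$ and the lattice $O_{23}\oplus\Z$, where $O_{23}$ is the shorter Leech lattice. Both $O_{23}$ and $O_{24}$ are unimodular of minimal norm $3$ \cite{CS99}. So the even sublattices have no roots and one pair of roots, respectively.

In the other three cases $|D|\geq4$, and the right-hand side of~\eqref{eq:one} is less than $23.9$. Hence, there is a lattice of rank $24$ with discriminant form $D$ and at most $23$ pairs of roots. It remains to find one with more roots, whose roots still do not span.

Let $L$ be the orthogonal complement of a root in the Niemeier lattice with root system $A_2^{12}$. It has rank $23$ and discriminant form $-x^2/4$ on $\Z_2$. Its vectors of norm $2$ form the root system $A_2^{11}$, which has rank $22$ and $33$ pairs of roots. Every non-zero $\mu\in L^*$ satisfies $Q(\mu)\geq3/4$. Let $z$ be orthogonal to $L$ of norm $2$, $4$ or $10$. In the first two cases put $K=L\oplus\Z z$. In the third let $K$ be generated by $L\oplus\Z z$ and a vector $\mu+z/2$ with $\mu\in L^*\setminus L$. This lattice is even since $Q(z/2)=5/4$. The three lattices $K$ have the three required discriminant forms, of orders $4$, $8$ and $5$.

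Let $\alpha=\mu+cz$ be a root of $K$ with $\mu\neq0$. Then $\mu\in L^*$, so that $Q(\alpha)>1/2$. Hence, $\alpha\in K$ and $Q(\alpha)=1$. Since the vectors of $K$ outside $L\oplus\Z z$ satisfy $Q\geq2$, we conclude that $\mu\in L$ and $c=0$. So the roots of $K$ lie in the span of $A_2^{11}$ and $z$, which has dimension $23$. There are at least $33$ pairs of them.
\end{proof}

\subsection{Main Results}

We return to arbitrary Lorentzian lattices.

\begin{thm}[Converse to Conway's Theorem]\label{thm:main}
Let $S$ be a Lorentzian lattice of rank at least $26$ that is not similar to $\II_{25,1}$. Then $S$ has a deficient pair. In particular, $\Aut(P)$ contains a non-abelian free group, and none of its subgroups of finite index fixes a non-zero vector of non-positive norm.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:pair} it suffices to prove the first claim. Let $S'$ be a reduced lattice as in Lemma~\ref{lem:reduce}. If $S'\not\cong\II_{25,1}$, then $S'$ has a deficient pair by Lemmas~\ref{lem:generic}, \ref{lem:25} and \ref{lem:24}, and hence so does $S$. So let $S'=\II_{25,1}$.

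Suppose that some mirror $r^\perp$ of $S'$ is not a mirror of $S$. After applying an element of $W(S')$ to $S$, we may assume that $r^\perp$ is a wall of Conway's chamber. Let $w'$ be the reflection of the cusp $w$ in $r^\perp$. The cusps $w$ and $w'$ are distinct and lie on no mirror. They lie in the closures of two chambers of $S'$ that are separated only by $r^\perp$. Hence, they form a deficient pair of $S$.

It remains to exclude that $S$ is invariant under $W(S')$. Replacing $S$ by a rational multiple, we may assume that $S\subseteq S'$ and that $S\not\subseteq mS'$ for all $m>1$. For $\lambda\in\Lambda$ write $(S,r_\lambda)=d_\lambda\Z$ with $d_\lambda>0$. Invariance under the reflection in $r_\lambda$ gives $d_\lambda r_\lambda\in S$. If $\lambda-\mu$ has norm $6$, then $(r_\lambda,r_\mu)=-1$. These two roots are then conjugate under $W(S')$, so that $d_\lambda=d_\mu$. The vectors of norm $6$ generate $\Lambda$, and therefore all $d_\lambda$ equal the same number $d$. The $r_\lambda$ generate the unimodular lattice $S'$, so that $S\subseteq dS'$. Hence, $d=1$ and $S=S'$, contrary to our assumption.
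\end{proof}

Together with Conway's theorem this gives:

\begin{thm}[Maximal Rank]
A quasi-reflective Lorentzian lattice has rank at most $26$. Up to similarity, $\II_{25,1}$ is the only one of rank $26$.
\end{thm}

The proof only used that the mirrors under consideration are among those of a reduced lattice. It therefore extends to arithmetic groups.

\begin{cor}\label{cor:arith}
Let $G$ be a non-cocompact arithmetic group of isometries of the hyperbolic space of dimension $m\geq25$, and let $W$ be the subgroup generated by its reflections. Then $G/W$ contains a non-abelian free group, unless $m=25$ and $W$ is conjugate to $W(\II_{25,1})$.
\end{cor}
\begin{proof}
After conjugation, $G$ is commensurable with $\O^+(S)$ for a Lorentzian lattice $S$ of rank $m+1$. The elements of $G$ are then real multiples of rational maps. A reflection has trace $m-1\neq0$, so the reflections in $G$ are rational. The group $G_0=G\cap\O(S\otimes\Q)$ thus contains $W$. It is commensurable with $\O^+(S)$ and hence preserves a lattice. By Lemma~\ref{lem:reduce} we may assume that $G_0$ has finite index in $\O^+(S')$ for a reduced lattice $S'$.

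Unless $S'=\II_{25,1}$ and $W=W(S')$, the first two paragraphs of the proof of Theorem~\ref{thm:main} give a deficient pair for the mirrors of $G$. Suitable powers of the corresponding Eichler transformations lie in $G_0$. As in Proposition~\ref{prop:pair}, they preserve a chamber of $W$ and generate a free group. The stabiliser of this chamber in $G$ is isomorphic to $G/W$.
\end{proof}

Finally, we allow the fixed vector to have positive norm.

\begin{thm}\label{thm:hyp}
Let $S$ be a Lorentzian lattice such that a subgroup of finite index in $\Aut(P)$ fixes a non-zero vector. Then $S$ has rank at most $35$.
\end{thm}
\begin{proof}
Suppose that $n\geq34$, and let $S'$ be as in Lemma~\ref{lem:reduce}. For $S'$ the right-hand side of~\eqref{eq:one} is less than $1$, so that $N_0=N_1=0$ for some pair $(M,\iota)$. By Proposition~\ref{prop:hole} there is a cusp $v$ that lies on no mirror of $S'$, and hence on none of $S$. We may assume that $v\in\overline P$. Then Lemma~\ref{lem:eichler} applies to every $t\in2S\cap v^\perp$ outside $\Q v$. So the fixed vector is orthogonal to $v^\perp$, i.e.\ it is a multiple of $v$. This contradicts Theorem~\ref{thm:main}.
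\end{proof}

We do not know whether $35$ can be replaced by $26$ in this theorem.


\end{document}
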